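\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\cE}{{\mathcal E}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\bC}{{\mathbb C}}
\newcommand{\bD}{{\mathbb D}}
\newcommand{\bE}{{\mathbb E}}
\newcommand{\bG}{{\mathbb G}}
\newcommand{\bT}{{\mathbb T}}
\newcommand{\sbm}[1]{\left[\begin{smallmatrix}#1\end{smallmatrix}\right]}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}
\title[Cyclic vectors and extremal Pick problems]{Cyclic vectors and extremal Pick problems on the symmetrized bidisk}
\author{Claude}
\date{Autonomous unpublished manuscript}

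\begin{abstract}
Das, Kumar and Sau proved that the uniqueness variety of a minimal extremal Pick problem on the symmetrized bidisk contains a distinguished variety passing through all the nodes. We give a short proof from first principles. The functional dual to the problem is written as $h\mapsto\langle h(T)y,x\rangle$, where $T$ is a pure $\Gamma$-isometry of finite multiplicity and $y$ is a cyclic vector. The characteristic curve of $T$ contains the nodes by the Cayley--Hamilton theorem. The solutions agree on it because no joint eigenvector of $T^*$ is orthogonal to $y$. No solvability criterion, realization formula, dilation theorem or perturbation theory is used. The same tools recover the description of distinguished varieties by completely non-unitary numerical contractions.
\end{abstract}
\maketitle

\section{Introduction}

A Pick problem on a domain prescribes distinct \emph{nodes} $\lambda_1,\dots,\lambda_N$ in the domain and \emph{targets} $w_1,\dots,w_N$ in the open unit disk $\bD$. A \emph{solution} is a holomorphic function $f$ of supremum norm $\|f\|_\infty\leq1$ such that
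$$
f(\lambda_j)=w_j\quad\text{for}\quad j=1,\dots,N.
$$
When the domain is $\bD$, it goes back to Pick \cite{Pick} that a solvable problem with no solution of norm less than one has exactly one solution. In two variables this fails, and one asks instead where the solutions must agree. We consider this question on the \emph{symmetrized bidisk}
$$
\bG=\pi(\bD^2),\qquad \pi(z_1,z_2)=(z_1+z_2,z_1z_2).
$$
Its coordinates are denoted by $(s,p)$, its closure by $\Gamma$, and its distinguished boundary $\pi(\bT^2)$ by $b\bG$, where $\bT$ is the unit circle.

\begin{definition}
A solvable Pick problem is \emph{extremal} if all its solutions have norm one. An extremal problem is \emph{minimal} if deleting any one node leaves a problem that is not extremal. The \emph{uniqueness set} consists of the points at which all solutions take the same value.
\end{definition}

It is shown in \cite[Observation 5.1]{DKS} that the uniqueness set of a problem in $\bG$ is the intersection of $\bG$ with an algebraic variety, called the \emph{uniqueness variety}. How that variety is constructed will play no role here.

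\begin{definition}
The zero set $\cW$ of a polynomial in $(s,p)$ is a \emph{distinguished variety} if it meets $\bG$ and $\cW\cap\partial\bG\subseteq b\bG$.
\end{definition}

A square matrix $F$ is a \emph{numerical contraction} if $|\langle Fv,v\rangle|\leq1$ for all unit vectors $v$. It is \emph{completely non-unitary} (c.n.u.) if it is not unitary on any non-zero reducing subspace. Following Pal and Shalit \cite{PS}, put
$$
\xi_F(s,p)=\det(sI-F^*-pF),\qquad \cW_F=\{(s,p)\in\bC^2:\xi_F(s,p)=0\}.
$$
Our purpose is to give a simple proof of the following theorem of Das, Kumar and Sau \cite[Theorem 1.4]{DKS}.

\begin{thm}\label{T:Main}
For every minimal extremal $N$-point Pick problem in $\bG$, there is a distinguished variety $\cW$ that contains all the nodes and is contained in the uniqueness variety.

More precisely, $\cW$ can be taken to be the variety of a c.n.u.\ numerical contraction of size at most $N$, and it lies in every algebraic variety that contains the uniqueness set.
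\end{thm}

Two proofs appear in \cite{DKS}. The first is a reduction to the bidisk theorem of Agler and McCarthy \cite[Theorem 4.1]{AM}, which then carries the difficulty. That theorem rests on the Pick theorem for the bidisk and on an extension of kernels to distinguished varieties, and its proof needed a correction for nodes at singular points \cite{AMerr}. The second proof follows a parallel course in $\bG$, using the Pick theorem of \cite{BS} and the dilation theory of \cite{BPSR}. In both, the value of a solution is expressed as a quotient, and the delicate matter is to find a sheet through each node on which the denominator does not vanish identically. In \cite{DKS} this is done with the perturbation theory of eigenprojections.

In the proof below the denominator vanishes nowhere, so no local analysis is required. The Hahn--Banach theorem gives a pair of multiplication operators on a space $H^2(\mu)$. We compress the pair to make its multiplicity finite, and then restrict it to a cyclic subspace. The denominator is now the inner product of the cyclic vector with a joint eigenvector of the adjoint pair, and this cannot be zero. Apart from the Hahn--Banach and Riesz theorems, the only operator theory we quote is the Wold decomposition and the fact that the commutant of a shift consists of multiplication operators.

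Several of the ingredients are known. Treating interpolation through spaces $H^2(\mu)$ goes back to Amar and to Cole, Lewis and Wermer \cite{CLW}. The closest precedent for our starting point is the work of Amar and Thomas \cite[Proposition 11]{AT}. They show, on rather general domains, that the solutions agree on a certain hull of the Hahn--Banach measure, but they do not produce a distinguished variety. Recovering a solution from a norm-attaining vector is Sarason's argument \cite{Sarason}; see \cite{AM,Scheinker} for its kernel form. The model in Lemma \ref{L:Model} is due to Agler and Young \cite{AY}, and cyclic isometric pairs on distinguished varieties were studied by Agler, Knese and McCarthy \cite{AKM}. The contribution here is to combine these ideas through Proposition \ref{P:Cyclic}.

The same tools also give a short proof of the other main result of Das, Kumar and Sau \cite[Theorems 1.5 and 2.5]{DKS}. Write $\bE=\bC\setminus\overline\bD$.

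\begin{thm}\label{T:Char}
The following are equivalent for a numerical contraction $F$:
\begin{enumerate}
\item $\cW_F$ is a distinguished variety;
\item $F$ is c.n.u.;
\item $\cW_F\subseteq\pi(\bD^2\cup\bT^2\cup\bE^2)$;
\item each irreducible component of $\cW_F$ meets $\bG$.
\end{enumerate}
Conversely, a distinguished variety whose irreducible components all meet $\bG$ equals $\cW_F$ for some c.n.u.\ numerical contraction $F$.
\end{thm}

Sections \ref{S:Pencil}--\ref{S:Proof} contain the whole proof of Theorem \ref{T:Main}. Theorem \ref{T:Char} is proved afterwards, in Section \ref{S:Char}, and Section \ref{S:Ex} gives an example.

\section{Numerical contractions and pure $\Gamma$-isometries}\label{S:Pencil}

This section proves two elementary lemmas about the pencil $F^*+pF$. We shall use the description
\begin{equation}\label{bG}
b\bG=\{(t\omega,\omega^2):\omega\in\bT,\ -2\leq t\leq2\}.
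\end{equation}
In particular $|p|=1$, $|s|\leq2$ and $s=\overline sp$ on $b\bG$. By the maximum principle in $\bD^2$, every polynomial $h$ satisfies $\|h\|_\infty=\max_{b\bG}|h|$.

Splitting off unitary summands, we can write any numerical contraction as $F=F_0\oplus U$ with $F_0$ c.n.u.\ and $U$ unitary; either summand may be absent. The set $\cW_U$ is a union of lines $s=\beta+\overline\beta p$ with $\beta\in\bT$. The points of such a line are $\pi(\beta,\overline\beta p)$, and none is in $\bG$. Hence
\begin{equation}\label{cnu}
\cW_F\cap\bG=\cW_{F_0}\cap\bG.
\end{equation}
Also, $\xi_F$ is monic in $s$. So each of its irreducible factors has positive degree in $s$ and constant leading coefficient, and \emph{every irreducible component of $\cW_F$ meets the line $p=0$}.

\begin{lemma}\label{L:Dist}
If $F$ is a c.n.u.\ numerical contraction, then every $(s,p)\in\cW_F$ with $|p|<1$ belongs to $\bG$. Consequently, $\cW_F$ is a distinguished variety and each of its irreducible components meets $\bG$.
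\end{lemma}

\begin{proof}
Take a unit vector $v$ with $(F^*+pF)v=sv$ and put $\beta=\langle F^*v,v\rangle$. Then $|\beta|\leq1$ and $s=\beta+\overline\beta p$.

Suppose that $|\beta|=1$. The matrix $2I-\overline\beta F^*-\beta F$ is positive semi-definite and its quadratic form vanishes at $v$, so it annihilates $v$. Thus
$$
(F^*+\beta^2F)v=2\beta v\quad\text{and}\quad(F^*+pF)v=(\beta+\overline\beta p)v.
$$
Since $p\neq\beta^2$, these equations give $Fv=\overline\beta v$ and $F^*v=\beta v$. This is impossible because $F$ is c.n.u.

So $|\beta|<1$. As $|p|<1$, we may write $(s,p)=\pi(z_1,z_2)$ with $z_1\in\bD$. Then $s=\beta+\overline\beta p$ gives $z_2=(\beta-z_1)/(1-\overline\beta z_1)\in\bD$, and $(s,p)\in\bG$. The consequence follows because each component meets the line $p=0$, and a point of $\Gamma$ with $|p|=1$ lies in $b\bG$.
\end{proof}

By a \emph{pure $\Gamma$-isometry of multiplicity $d$} we mean a pair $T=(S,P)$ of Hilbert space operators such that $P$ is a unilateral shift of multiplicity $d\geq1$ and
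\begin{equation}\label{Rel}
SP=PS,\qquad S=S^*P,\qquad\|S\|\leq2.
\end{equation}
This agrees with the terminology of \cite{AY}, but we use only the definition just given. A vector $y$ is \emph{cyclic} for $T$ if the vectors $h(T)y$, with $h$ a polynomial, are dense.

\begin{lemma}\label{L:Model}
Let $T$ be a pure $\Gamma$-isometry of finite multiplicity $d$. There is a $d\times d$ numerical contraction $F$ such that
\begin{enumerate}
\item[(i)] $\|h(T)\|\leq\|h\|_\infty$ for all polynomials $h$;
\item[(ii)] $\xi_F(T)=0$;
\item[(iii)] for each $\lambda=(s,p)\in\cW_F$ with $|p|<1$, there is a vector $k\neq0$ such that $h(T)^*k=\overline{h(\lambda)}k$ for all polynomials $h$.
\end{enumerate}
\end{lemma}

\begin{proof}
Identify $P$ with multiplication by $z$ on the Hardy space $H^2(\bC^d)$. Then $S$ is multiplication by an analytic matrix function $A$ bounded by $2$. The relation $S=S^*P$ equates the Toeplitz operators with symbols $A$ and $zA^*$, so $A(z)=zA(z)^*$ a.e.\ on $\bT$. Comparing Fourier coefficients gives $A(z)=F^*+zF$ for some matrix $F$.

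For $\omega\in\bT$ we have
\begin{equation}\label{Herm}
A(\omega^2)=\omega(\overline\omega F^*+\omega F),
\end{equation}
so the Hermitian matrix $\overline\omega F^*+\omega F$ has norm at most $2$. As $\omega$ is arbitrary, $F$ is a numerical contraction. Moreover, by \eqref{bG} and \eqref{Herm}, the pair $(A(z),zI)$ is unitarily diagonalizable with joint eigenvalues in $b\bG$ whenever $z\in\bT$. Since $h(T)$ is multiplication by $h(A(z),zI)$, this proves (i). Item (ii) is the Cayley--Hamilton theorem for $A(z)$. For (iii), choose $v\neq0$ with $A(p)^*v=\overline sv$ and take $k(z)=(1-\overline pz)^{-1}v$. Then $S^*k=\overline sk$ and $P^*k=\overline pk$.
\end{proof}

\section{Cyclic representations of finite sums of evaluations}\label{S:Cyclic}

The next result is the heart of the proof. For distinct points $\lambda_j=(s_j,p_j)$ of $\bG$, $1\leq j\leq N$, we fix polynomials $e_1,\dots,e_N$ with $e_j(\lambda_i)=\delta_{ij}$.

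\begin{proposition}\label{P:Cyclic}
Let $L(h)=\sum_{j=1}^Nc_jh(\lambda_j)$, where every $c_j$ is non-zero, and suppose that $|L(h)|\leq\|h\|_\infty$ for all polynomials $h$. Then there are a pure $\Gamma$-isometry $T$ of multiplicity at most $N$ and vectors $x,y$ of norm at most one, with $y$ cyclic for $T$, such that
\begin{equation}\label{Rep}
L(h)=\langle h(T)y,x\rangle\quad\text{for all polynomials }h.
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1: a measure.} By the Hahn--Banach and Riesz theorems, $L$ is represented by a complex measure on $b\bG$ of total variation at most one. Let $\mu$ be its variation measure and $\cH$ the closure of the polynomials in $L^2(\mu)$. Then $\|1\|_\cH\leq1$ and
$$
|L(h)|\leq\int|h|\,d\mu\leq\|h\|_\cH.
$$
Since $h(\lambda_j)=L(he_j)/c_j$, evaluation at $\lambda_j$ is also bounded in this norm. So there are vectors $k_j\in\cH$ with $\langle h,k_j\rangle=h(\lambda_j)$ for all polynomials $h$. The vector $x_0=\sum_j\overline{c_j}k_j$ represents $L$, and therefore $\|x_0\|\leq1$.

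Let $S$ and $P$ be multiplication by $s$ and $p$ on $\cH$. By \eqref{bG}, $P$ is an isometry and \eqref{Rel} holds. Also, $S^*k_j=\overline{s_j}k_j$ and $P^*k_j=\overline{p_j}k_j$.

\emph{Step 2: compression to finite multiplicity.} The non-zero vectors $u_j=(I-\overline{p_j}P)k_j$ lie in $\ker P^*$. Put
$$
\cE=\operatorname{span}\{u_1,\dots,u_N\},\qquad\cH_0=\bigoplus_{n\geq0}P^n\cE.
$$
The space $\cH_0$ reduces $P$, and $P_0=P|_{\cH_0}$ is a shift of multiplicity $d_0=\dim\cE\leq N$. Moreover, $\cH_0$ contains each $k_j=\sum_{n\geq0}\overline{p_j}^{\,n}P^nu_j$.

Let $Q$ be the orthogonal projection onto $\cH_0$ and set $S_0=QS|_{\cH_0}$. Because $Q$ commutes with $P$, the pair $T_0=(S_0,P_0)$ inherits \eqref{Rel}, so it is a pure $\Gamma$-isometry. We still have $S_0^*k_j=\overline{s_j}k_j$ and $P_0^*k_j=\overline{p_j}k_j$. The vector $y=Q1$ satisfies $\|y\|\leq1$ and $\langle y,k_j\rangle=1$, whence
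$$
\langle h(T_0)y,x_0\rangle=\sum_jc_jh(\lambda_j)\langle y,k_j\rangle=L(h).
$$

\emph{Step 3: restriction to a cyclic subspace.} Let $\cM$ be the closure of the set of vectors $h(T_0)y$. Put $T=T_0|_\cM$ and let $x$ be the projection of $x_0$ onto $\cM$. Then $y$ is cyclic for $T$ and \eqref{Rep} holds.

The relations \eqref{Rel} pass to invariant subspaces, since the second one says that $\langle Su,v\rangle=\langle Pu,Sv\rangle$ for all $u,v$. The isometry $P_0|_\cM$ is a shift because $\bigcap_nP_0^n\cM=\{0\}$. Finally, by Lemma \ref{L:Model}(ii), $T_0$ is annihilated by a polynomial that is monic of degree $d_0$ in $s$. So the closed subspace
$$
\operatorname{span}\{y,S_0y,\dots,S_0^{d_0-1}y\}+P_0\cM
$$
contains every $h(T_0)y$ and equals $\cM$. Thus the multiplicity $\dim(\cM\ominus P_0\cM)$ is at most $d_0$.
\end{proof}

\section{Extremal Pick problems -- proof of Theorem \ref{T:Main}}\label{S:Proof}

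We first record the standard dual form of the hypothesis. This is the only place where minimality is used.

\begin{lemma}\label{L:Dual}
For a minimal extremal problem $\{(\lambda_j,w_j):1\leq j\leq N\}$ in $\bG$, there are non-zero scalars $c_1,\dots,c_N$ such that $\sum_jc_jw_j=1$ and
$$
\Big|\sum_jc_jh(\lambda_j)\Big|\leq\|h\|_\infty\quad\text{for all }h\in H^\infty(\bG).
$$
\end{lemma}

\begin{proof}
The set $B=\{(h(\lambda_1),\dots,h(\lambda_N)):\|h\|_\infty<1\}$ is convex and balanced. It is open, as one sees by adding small multiples of the $e_j$ to $h$. By extremality it omits $w=(w_1,\dots,w_N)$. Hence there is a linear functional $\ell(v)=\sum_jc_jv_j$ with $\ell(w)=1$ and $|\ell|<1$ on $B$, and the inequality follows by scaling. By minimality, for each $j$ some point of $B$ differs from $w$ only in the $j$-th coordinate. So $c_j\neq0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:Main}]
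Let $L(h)=\sum_jc_jh(\lambda_j)$ with the $c_j$ of Lemma \ref{L:Dual}. Take $T,x,y$ from Proposition \ref{P:Cyclic}, and let $F$ be the matrix attached to $T$ by Lemma \ref{L:Model}.

\emph{The nodes lie on $\cW_F$.} Since $\xi_F(T)=0$,
$$
c_j\xi_F(\lambda_j)=L(e_j\xi_F)=\langle e_j(T)\xi_F(T)y,x\rangle=0,
$$
and $c_j\neq0$.

\emph{The solutions agree on $\cW_F\cap\bG$.} Let $f$ be a solution. The homogeneous terms in the expansion of $f\circ\pi$ are symmetric, and hence are polynomials in $(s,p)$. The Fej\'er means of this expansion are therefore polynomials $f_n(s,p)$ with $\|f_n\|_\infty\leq1$ and $f_n\to f$ pointwise on $\bG$. In particular, $L(f_n)\to\sum_jc_jw_j=1$. By Lemma \ref{L:Model}(i) and \eqref{Rep},
$$
\|f_n(T)y-x\|^2\leq2-2\operatorname{Re}L(f_n)\longrightarrow0.
$$
Given $\lambda\in\cW_F\cap\bG$, choose $k\neq0$ as in Lemma \ref{L:Model}(iii), so that
$$
\langle h(T)y,k\rangle=h(\lambda)\langle y,k\rangle\quad\text{for all polynomials }h.
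$$
As $y$ is cyclic, this forces $\langle y,k\rangle\neq0$. Taking $h=f_n$ and passing to the limit, we obtain
\begin{equation}\label{Formula}
f(\lambda)=\frac{\langle x,k\rangle}{\langle y,k\rangle}.
\end{equation}
The right side does not depend on $f$.

\emph{The variety.} Let $F_0$ be the c.n.u.\ part of $F$ and put $\cW=\cW_{F_0}$. By \eqref{cnu}, the set $\cW\cap\bG$ contains the nodes (so $F_0$ is present) and lies in the uniqueness set. By Lemma \ref{L:Dist}, $\cW$ is distinguished and each of its irreducible components meets the open set $\bG$, necessarily in infinitely many points. A polynomial that vanishes at infinitely many points of an irreducible curve vanishes on all of it. Hence every algebraic variety containing the uniqueness set contains $\cW$.
\end{proof}

\begin{remark}
Step 3 of Proposition \ref{P:Cyclic} is what replaces the selection of sheets in \cite{AM,AMerr,DKS}. It discards all the unwanted components at once, and the Cayley--Hamilton theorem shows that no node has been lost. Formula \eqref{Formula} holds at singular and regular points alike.
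\end{remark}

\section{The description of distinguished varieties -- proof of Theorem \ref{T:Char}}\label{S:Char}

We now return to Theorem \ref{T:Char}, which was not needed above. As in \cite{AM,PS}, the converse is obtained from a measure on the boundary of the curve. Here a representing measure for a single point suffices.

\begin{proof}[Proof of Theorem \ref{T:Char}]
If (2) fails, then $\cW_F$ contains a line $s=\beta+\overline\beta p$ with $\beta\in\bT$. This line violates (4), and its point $\pi(\beta,0)$ violates (1) and (3).

If (2) holds, Lemma \ref{L:Dist} gives (1), (4) and the part of (3) with $|p|<1$. The part with $|p|=1$ follows from \eqref{bG} and \eqref{Herm}. If $(s,p)=\pi(z_1,z_2)\in\cW_F$ and $|p|>1$, then taking adjoints shows that
$$
(\overline s/\overline p,1/\overline p)=\pi(1/\overline{z_1},1/\overline{z_2})
$$
lies in $\cW_F$, and hence in $\bG$. So $z_1,z_2\in\bE$.

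For the converse, taking direct sums reduces us to an irreducible distinguished variety $\cW=\{\xi=0\}$. Fix $\lambda\in\cW\cap\bG$. The maximum principle on $\cW\cap\bG$ gives $|h(\lambda)|\leq\max_{\cW\cap b\bG}|h|$ for all polynomials $h$. So Step 1 of Proposition \ref{P:Cyclic} can be carried out for $L(h)=h(\lambda)$ with $\mu$ supported on $\cW\cap b\bG$. Then $\xi(S,P)=0$, and $\ker P^*\neq\{0\}$ as in Step 2.

The polynomial $\xi(s,0)$ is not identically zero, because $(1,0)\in\partial\bG\setminus b\bG$. If $m$ is its degree, then $\cH=\operatorname{span}\{s^i:0\leq i<m\}+P\cH$, so $\ker P^*$ is finite dimensional. Compress as in Step 2, this time with $\cE=\ker P^*$, to get a pure $\Gamma$-isometry $T_0$ of finite multiplicity. By the Wold decomposition, $\cH_0^\perp=\bigcap_nP^n\cH$. This space is invariant under $S$ and $P$, so $\xi(T_0)=0$.

Let $F$ be attached to $T_0$ by Lemma \ref{L:Model}. By item (iii) of that lemma, $\xi$ vanishes on $\cW_F\cap\{|p|<1\}$. Every component of $\cW_F$ meets the open set $\{|p|<1\}$, so $\cW_F\subseteq\cW$, and equality follows from irreducibility. Finally, $F$ is c.n.u.\ because (1) implies (2).
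\end{proof}

\section{An example}\label{S:Ex}

We display the objects of the proof for the problem in \cite[Example 6.2]{DKS}.

\begin{example}
Consider the data $(0,0)\mapsto0$ and $(1,1/4)\mapsto1/2$. On the scalar Hardy space in the variable $\zeta$, take
$$
T=(2M_\zeta,M_\zeta^2),\qquad y=\frac{\sqrt3}{2-\zeta},\qquad x=\zeta y.
$$
Then $T$ is a pure $\Gamma$-isometry of multiplicity two, $x$ and $y$ are unit vectors, $y$ is cyclic, and
$$
\langle h(T)y,x\rangle=2h(1,1/4)-\tfrac32h(0,0).
$$
So $(c_1,c_2)=(-3/2,2)$ and $\sum_jc_jw_j=1$. In the basis $\{1,\zeta\}$ of $\ker P^*$ we find $F=\sbm{0&2\\0&0}$, so that $\cW_F=\{s^2=4p\}$. With $k$ the Szeg\H{o} kernel at $\zeta$, formula \eqref{Formula} reads
$$
f(2\zeta,\zeta^2)=x(\zeta)/y(\zeta)=\zeta.
$$
The solutions $s/2$ and $(s-2p)/(2-s)$ given in \cite{DKS} agree only where $s^2=4p$. Hence the uniqueness set is exactly $\cW_F\cap\bG$. The variety of a $1\times1$ matrix is a line, so the size $N=2$ in Theorem \ref{T:Main} is needed for this problem.
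\end{example}

\end{document}
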